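\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\jb}[1]{\langle #1 \rangle}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{theorem}[corollary]{Theorem}

\numberwithin{equation}{section}

\title{\bf The sharp decay threshold for nodal solutions of the scalar field equation at the second minimax level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the scalar field equation has a sign-changing eigenfunction at the second minimax level unless a local average of the potential well lies everywhere below a universal multiple of a translate of the ground state at infinity. The potential is only assumed to be bounded and to have a positive limit at infinity. The result is sharp up to the value of the constant: for a weakly coupled well that decays at least as fast as this ground state, the second minimax level is not critical. As a consequence we characterize the nonnegative wells that have a nodal solution at this level for every coupling constant.
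\end{abstract}

\section{Introduction}

We study the eigenvalue problem
\begin{equation} \label{eq}
- \Delta u + V(x)\, u = \lambda\, |u|^{p-2}\, u, \quad u \in H^1(\R^N),
\end{equation}
in dimension $N \ge 2$. Throughout, $2 < p < 2N/(N-2)$ ($2 < p < \infty$ if $N = 2$), and the only assumption on the potential is
\begin{equation} \label{V}
V \in L^\infty(\R^N), \qquad \lim_{|x| \to \infty} V(x) = V^\infty > 0.
\end{equation}
Set
\[
I(u) = \int_{\R^N} |u|^p, \quad J(u) = \int_{\R^N} |\nabla u|^2 + V(x)\, u^2, \quad \M = \big\{u \in H^1(\R^N) : I(u) = 1\big\}.
\]
A function $u \in \M$ solves \eqref{eq} exactly when it is a critical point of $J|_\M$ with $J(u) = \lambda$. Let $J^\infty$ be the functional obtained from $J$ by replacing $V$ with $V^\infty$.

The lowest levels of the two functionals,
\[
\lambda_1 := \inf_{u \in \M}\, J(u), \qquad \lambda_1^\infty := \inf_{u \in \M}\, J^\infty(u) > 0,
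\]
satisfy $\lambda_1 \le \lambda_1^\infty$, and strict inequality guarantees a positive minimizer for $\lambda_1$ (see Lions \cite{Lions}). The level $\lambda_1^\infty$ has a positive, radially decreasing minimizer $w$, whose translates are the only positive solutions of $- \Delta u + V^\infty u = \lambda_1^\infty\, u^{p-1}$ in $H^1(\R^N)$, and
\begin{equation} \label{asym}
w(x) \sim C_0\, |x|^{-(N-1)/2}\, e^{- \sqrt{V^\infty}\, |x|} \quad \text{as } |x| \to \infty
\end{equation}
with $C_0 > 0$ (see Berestycki and Lions \cite{BeLi}, Gidas et al.\ \cite{GNN}, and Kwong \cite{Kwong}).

This paper concerns the next level,
\[
\lambda_2 := \inf_{\gamma \in \Gamma_2}\, \max_{u \in \gamma(S^1)}\, J(u),
\]
where $\Gamma_2$ consists of the odd continuous maps from the unit circle $S^1$ to $\M$. It is not critical when $V$ is constant, and we ask how large the well
\[
W(x) = V^\infty - V(x)
\]
has to be for it to carry a nodal (sign-changing) solution. Perera and Tintarev \cite{PT2} obtained such a solution when $V \ge 0$,
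\begin{equation} \label{slow}
W(x) \ge c\, e^{- a\, |x|} \quad \forall x \in \R^N
\end{equation}
with $c > 0$ and $0 < a < a_0$, where $a_0 \le \sqrt{V^\infty}$ is a decay rate of the ground state, and
\begin{equation} \label{small}
|W|_{p/(p-2)} < \big(2^{(p-2)/p} - 1\big)\, \lambda_1^\infty.
\end{equation}
Here $|\cdot|_r$ is the norm of $L^r(\R^N)$. In \cite{PT1} they asked whether \eqref{slow} can be relaxed, and expressed the belief that it cannot be dropped. For nodal solutions of this and closely related problems see also Zhu \cite{Zhu}, Hirano \cite{Hirano}, and Furtado et al.\ \cite{FMM}, and for multiplicity under conditions like \eqref{slow} see Clapp and Weth \cite{CW} and Perera \cite{Perera}. As far as we know, the weakest decay condition used so far when $\lambda_1 > 0$ is the pointwise bound \eqref{slow} near infinity with $a < \sqrt{V^\infty}$. For indefinite $- \Delta + V$, \'Ev\'equoz and Weth \cite{EW} obtained least energy solutions with $\lambda > 0$ under this bound with $a < \frac{p}{p-1} \sqrt{V^\infty}$, and with $a < 2 \sqrt{V^\infty}$ if the operator is invertible.

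We will measure the well by the average
\[
\Phi(y) = \int_{\R^N} W(x)\, w(x - y)^2\, dx, \quad y \in \R^N.
\]
Our main result is the following alternative.

\begin{theorem} \label{main}
There is a constant $K > 0$, depending only on $N$, $p$, and $V^\infty$, with the following property. For every $V$ satisfying \eqref{V}, either equation \eqref{eq} has a nodal solution on $\M$ for $\lambda = \lambda_2$, or there is a point $y_0 \in \R^N$ such that
\begin{equation} \label{alt}
\Phi(y) \le K\, w(y - y_0) \quad \forall y \in \R^N.
\end{equation}
The right-hand side of \eqref{alt} may be replaced by $K\, w(y - y_0)^{p/(p-1)}$ if $\lambda_1 \le 0$, and by $K\, (1 + |\lambda_1|^{-1})\, w(y - y_0)^2$ if $\lambda_1 < 0$.
\end{theorem}

No sign or size condition is placed on $V$ or $W$. The exponents in the last sentence are those that appear in \cite{EW}. Here are three ways in which \eqref{alt} can fail for every $y_0$. We write $B_r(y)$ for the ball of radius $r$ about $y$, and $B_r = B_r(0)$.

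\begin{corollary} \label{suff}
Assume \eqref{V}. Then equation \eqref{eq} has a nodal solution on $\M$ for $\lambda = \lambda_2$ in each of the following cases:
\begin{enumerate}
\item[\rm (i)] $\min \{\Phi(y),\Phi(z)\} > K\, w((y - z)/2)$ for some $y, z \in \R^N$;
\item[\rm (ii)] $\sup \Phi/w = + \infty$;
\item[\rm (iii)] $W \ge K' w$ outside some ball, where $K'$ depends only on $N$, $p$, and $V^\infty$.
\end{enumerate}
\end{corollary}

Indeed, in case (i) one of the points $y, z$ is at distance at least $|y - z|/2$ from $y_0$. Case (ii) follows since $w(\cdot - y_0)/w$ is bounded by \eqref{asym}. In case (iii), $\Phi(y) \ge c\, K' w(y) - O(w(y)^2)$ as $|y| \to \infty$ with $c = c(N,p,V^\infty) > 0$, so if $K' = 2K/c$, then (i) holds with $z = - y$ and $|y|$ large.

Case (iii) contains the theorem of \cite{PT2}. It dispenses with \eqref{small} and with $V \ge 0$, and it admits the endpoint $a = \sqrt{V^\infty}$ in \eqref{slow} as well as the faster rate \eqref{asym}. Cases (i) and (ii) involve $\Phi$ only at two points or along a sequence, and $W$ may change sign outside every ball. Our second result shows that the rate \eqref{asym} is the true threshold, and confirms the belief expressed in \cite{PT1}.

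\begin{theorem} \label{non}
Assume that $W \in L^\infty(\R^N)$ tends to zero at infinity, that $\Phi$ is positive somewhere, and that
\begin{equation} \label{fast}
\sup_{y \in \R^N}\, \frac{1}{w(y)} \int_{B_1(y)} |W| < \infty.
\end{equation}
If $\mu > 0$ is sufficiently small, then equation \eqref{eq} with $V = V^\infty - \mu\, W$ has no solution on $\M$, nodal or not, for $\lambda = \lambda_2$.
\end{theorem}

Taking $W = w$, we see that $w$ cannot be replaced by a function that is $o(w)$ at infinity, nor the constant by an arbitrarily small one, either in \eqref{alt} or in Corollary \ref{suff}\,(iii). We do not determine the best constants, and we make no optimality claim for the two refinements when $\lambda_1 \le 0$. If $W \ge 0$, then $\Phi(y) \ge c \int_{B_1(y)} W$, so the two theorems combine into a necessary and sufficient condition.

\begin{corollary} \label{iff}
Let $W \in L^\infty(\R^N) \setminus \{0\}$ be nonnegative and tend to zero at infinity. Then equation \eqref{eq} with $V = V^\infty - \mu\, W$ has a nodal solution on $\M$ for $\lambda = \lambda_2$ for every $\mu > 0$ if and only if
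\[
\limsup_{|y| \to \infty}\; |y|^{(N-1)/2}\, e^{\sqrt{V^\infty}\, |y|} \int_{B_1(y)} W = \infty.
\]
\end{corollary}

The symmetry breaking result of \cite{PT2} improves as well. Let $\lambda_2^\infty$ and $\lambda_{2,\, r}^\infty$ be the second minimax levels of $J^\infty$ on $\M$ and on the set of radial functions in $\M$, respectively. Then $\lambda_2^\infty < \lambda_{2,\, r}^\infty$, and by \cite[Theorem 1.3]{PT1}, if $V$ is radial and $|W|_{p/(p-2)} < \lambda_{2,\, r}^\infty - \lambda_2^\infty$, no nodal solution on $\M$ with $\lambda = \lambda_2 \ge 0$ is radial. So Corollary \ref{suff}\,(i) with $z = - y$ gives the following.

\begin{corollary}
Assume that $V \ge 0$ is radial and satisfies \eqref{V}. If $\Phi(y) > K\, w(y)$ at a single point $y$ and $|W|_{p/(p-2)} < \lambda_{2,\, r}^\infty - \lambda_2^\infty$, then equation \eqref{eq} has a nonradial nodal solution on $\M$ for $\lambda = \lambda_2$.
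\end{corollary}

As in \cite{PT1}, we test $\lambda_2$ on the plane spanned by a ground state and a translate of $w$. The difficulty is that the ground state of a general potential may decay more slowly than $w$, and we have no pointwise information on $W$ from which to build a sharp barrier. The main new step is Lemma \ref{decay}, by which the absence of a nodal solution at the level $\lambda_2$ itself forces the ground state to decay at least as fast as $w$, with a constant independent of $V$. Theorems \ref{main} and \ref{non} are proved in Sections \ref{S2} and \ref{S3}, respectively.

\section{Proof of Theorem \ref{main}} \label{S2}

By scaling we may assume that $V^\infty = 1$. In this section $C$, $c$, and $\delta$ denote positive constants that depend only on $N$ and $p$ and may change from line to line. Integrals are over $\R^N$ unless otherwise indicated. Let $t^\pm = \max \{\pm t,0\}$, $w_y = w(\cdot - y)$, $Q(v) = J(v)/|v|_p^2$, and
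\[
q = \frac{p}{p-2}, \qquad \ell = \lambda_1^\infty, \qquad \lambda^\# = \big((\lambda_1^+)^q + \ell^q\big)^{1/q}.
\]
Note that $J(w_y) = \ell - \Phi(y)$. Let
\[
\jb{x} = \sqrt{1 + |x|^2}, \qquad k = \frac{N-1}{2}, \qquad g(x) = \jb{x}^{-k}\, e^{- \jb{x}}.
\]
By \eqref{asym} and interior estimates, $w \ge c\, g$ and $w + |\nabla w| + |D^2 w| \le C g$. Since $\jb{y} \le 2 \jb{x} \jb{x - y}$,
\begin{equation} \label{gg}
g(x)\, g(x - y) \le C g(y), \qquad \text{and hence} \qquad \int g(x)^r\, g(x - y)\, dx \le C_r\, g(y) \quad \forall r > 1.
\end{equation}
We will often use the following consequence of Fubini's theorem: if $f, h \ge 0$ and $h(x) \le C h(x')$ whenever $|x - x'| \le 1$, then
\begin{equation} \label{avg}
\int f\, h \le C \int \bigg(\int_{B_1(x)} f\bigg)\, h(x)\, dx.
\end{equation}

Solutions $u$ of \eqref{eq} are of class $C^1$, and testing with $\chi^2 u$ gives
\begin{equation} \label{jacobi}
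J(\chi u) = \lambda \int \chi^2\, |u|^p + \int |\nabla \chi|^2\, u^2
\end{equation}
for every bounded Lipschitz function $\chi$. If $u > 0$, then taking $\chi = v/u$ with $v \in C_0^\infty(\R^N)$ and using density gives
\begin{equation} \label{picone}
J(v) \ge \lambda \int u^{p-2}\, v^2 \quad \forall v \in H^1(\R^N).
\end{equation}

The first lemma collects some bounds from \cite{PT1}.

\begin{lemma} \label{disjoint}
If $v_1, v_2 \in H^1(\R^N) \setminus \{0\}$ and $v_1 v_2 = 0$, then
\[
\lambda_2 \le \big((Q(v_1)^+)^q + (Q(v_2)^+)^q\big)^{1/q}.
\]
Moreover, $2^{1/q}\, \lambda_1 \le \lambda_2 \le \lambda^\#$.
\end{lemma}

\begin{proof}
A two-dimensional subspace meets $\M$ in the image of a map in $\Gamma_2$, so the maximum of $Q$ on it is at least $\lambda_2$. If $v_1, v_2 \in \M$ and $v_1 v_2 = 0$, then $I(s v_1 + t v_2) = |s|^p + |t|^p$ and $J(s v_1 + t v_2) = s^2\, Q(v_1) + t^2\, Q(v_2)$, so the first bound follows from the H\"older inequality. Applying it to compactly supported almost minimizers for $\lambda_1$ and $\ell$, the second translated far away, gives $\lambda_2 \le \lambda^\#$. Finally, every $\gamma \in \Gamma_2$ passes through a point $u$ with $I(u^+) = I(u^-) = 1/2$ since it is odd, and there $J(u) = J(u^+) + J(u^-) \ge 2^{1/q}\, \lambda_1$.
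\end{proof}

We recall the profile decomposition of Benci and Cerami \cite{BC} (see also \cite[Section 2]{PT1}). Let $\lambda \in \R$ and let $u_n$ be a bounded sequence in $H^1(\R^N)$ with $- \Delta u_n + V u_n - \lambda\, |u_n|^{p-2}\, u_n \to 0$ in $H^{-1}(\R^N)$. Then, along a subsequence,
\begin{equation} \label{profile}
u_n - v_0 - \sum_{j=1}^\kappa v_j(\cdot - y_n^j) \to 0 \text{ in } H^1(\R^N), \qquad I(u_n) \to \sum_{j=0}^\kappa I(v_j).
\end{equation}
Here $\kappa \ge 0$, $v_0$ is a possibly trivial solution of \eqref{eq}, $v_1,\dots,v_\kappa$ are nontrivial solutions of $- \Delta v + v = \lambda\, |v|^{p-2}\, v$, and $|y_n^j| \to \infty$, $|y_n^i - y_n^j| \to \infty$ for $i \ne j$. If $v \ne 0$ solves the latter equation, then testing with $v^\pm$ shows that $\lambda > 0$ and
\begin{equation} \label{mass}
I(v) \ge (\ell/\lambda)^q, \qquad I(v) > 2\, (\ell/\lambda)^q \text{ if $v$ is nodal}.
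\end{equation}
The last inequality is strict because minimizers for $\ell$ have no zeros.

The next lemma uses the sign-changing Nehari set of Cerami et al.\ \cite{CSS} as a dual set for $\Gamma_2$, in place of the one constructed in \cite{PT2}. The argument is of a standard type. It does not need the Palais-Smale condition, which fails if $\lambda_2 = \ell$.

\begin{lemma} \label{compact}
If $\lambda_2 < \lambda^\#$, then \eqref{eq} has a nodal solution on $\M$ for $\lambda = \lambda_2$.
\end{lemma}

\begin{proof}
Sublevel sets of $J|_\M$ are bounded since $\int W u^2 \le \frac12\, |u|_2^2 + |(W - \frac12)^+|_q$ on $\M$.

First suppose that $\lambda_1 > 0$. The quotient $I(v)/J(v) \le |v|_p^{p-2}/\lambda_1$ extends continuously by zero to $v = 0$. Let
\[
\CN = \bigg\{u \in \M : \frac{I(u^+)}{J(u^+)} = \frac{I(u^-)}{J(u^-)}\bigg\}.
\]
This is the zero set of an odd continuous function, so every $\gamma \in \Gamma_2$ meets it. If $u \in \CN$, then both quotients equal $1/J(u)$, so $Q(u^\pm) = J(u)\, I(u^\pm)^{1/q}$. By Lemma \ref{disjoint} and the definition of $\lambda_1$,
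\begin{equation} \label{onN}
J(u) \ge \lambda_2, \qquad I(u^\pm) \ge (\lambda_1/J(u))^q \qquad \forall u \in \CN.
\end{equation}

There is a Palais-Smale sequence $u_n$ for $J|_\M$ at the level $\lambda_2$ with $\dist(u_n,\CN) \to 0$. Otherwise, for some $\theta > 0$, the gradient $Z$ of $J|_\M$ satisfies $\|Z\| \ge \theta$ wherever $|J - \lambda_2| \le \theta$ and $\dist(\cdot,\CN) \le 2 \theta$. The time-$\theta$ map $\sigma$ of the flow of $- Z/(1 + \|Z\|)$ is odd and continuous, and moves points by at most $\theta$. For some $\varepsilon > 0$ it satisfies $J(\sigma(u)) < \lambda_2$ whenever $J(u) \le \lambda_2 + \varepsilon$ and $\dist(u,\CN) \le \theta$. If $\gamma \in \Gamma_2$ and $J \circ \gamma \le \lambda_2 + \varepsilon$, then $\sigma \circ \gamma \in \Gamma_2$ misses $\CN$ by \eqref{onN}, which is impossible.

By \eqref{onN}, $\liminf I(u_n^\pm) > 0$. Apply \eqref{profile} with $\lambda = \lambda_2$, and note that $I(v_0) \ge (\lambda_1/\lambda_2)^q$ if $v_0 \ne 0$. Suppose that $\kappa \ge 1$. Since $\lambda_2^q < \lambda_1^q + \ell^q \le 2\, \ell^q$, \eqref{mass} shows that $\kappa = 1$, $v_0 = 0$, and $v_1$ does not change sign. Then $I(u_n^+) \to 0$ or $I(u_n^-) \to 0$, a contradiction. So $u_n \to v_0$, and $v_0$ is nodal.

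Now suppose that $\lambda_1 \le 0$, so that $\lambda_2 < \ell$. By \eqref{profile} and \eqref{mass}, the Palais-Smale condition holds at all levels below $\ell$, so there is a solution $u \in \M$ with $\lambda = \lambda_2$. If it is not nodal, we may assume that $u > 0$. Taking a minimizer $v$ for $\lambda_1$ in \eqref{picone} gives $\lambda_1 \ge t\, \lambda_2$ with $t = \int u^{p-2}\, v^2 \in (0,1]$. Hence $\lambda_2 \le 0$ and $\lambda_2 = \lambda_1$. Then there is a minimizing sequence for $\lambda_1$ with $I(u_n^\pm) = 1/2$, and by Ekeland's principle a subsequence converges to a nodal minimizer. This is impossible, since the absolute value of a minimizer is positive by the strong maximum principle.
\end{proof}

In the remaining lemmas of this section we assume that
\begin{equation} \label{standing}
\lambda_2 = \lambda^\#, \qquad \lambda_1 < \ell.
\end{equation}
We fix a minimizer $u > 0$ for $\lambda_1$ and let $m$ be the probability measure $u^p\, dx$. We also fix smooth functions $\zeta, \eta \ge 0$ with $\zeta^2 + \eta^2 = 1$, $\zeta = 1$ on $B_1$, and $\zeta = 0$ outside $B_2$, and set $\zeta_r = \zeta(\cdot/r)$ and $\eta_r = \eta(\cdot/r)$. Then we have the IMS localization formula
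\begin{equation} \label{IMS}
J(v) = J(\zeta_r v) + J(\eta_r v) - \int \big(|\nabla \zeta_r|^2 + |\nabla \eta_r|^2\big)\, v^2.
\end{equation}
If $\chi$ is a translate of $\zeta_r$ or $\eta_r$, then the H\"older inequality gives
\begin{equation} \label{cut}
\int |\nabla \chi|^2\, u^2 \le C r^{- \alpha}\, m(\supp \nabla \chi)^{2/p},
\end{equation}
where $\alpha = 2 - N/q$ is positive since $p$ is subcritical.

\begin{lemma} \label{conc}
There is an $R_0 \ge 1$, depending only on $N$ and $p$, such that after a translation of the coordinates
\begin{enumerate}
\item[\rm (i)] $|\chi u|_p^2 \le C \int |\nabla \chi|^2\, u^2$ for all bounded Lipschitz $\chi$ that vanish on $B_{R_0}$;
\item[\rm (ii)] $m(\R^N \setminus B_r) \le C e^{- \delta r}$ for all $r > 0$;
\item[\rm (iii)] $J(v) \ge (\ell - C e^{- \delta r})\, |v|_p^2$ for all $r \ge R_0$ and all $v \in H^1(\R^N)$ that vanish on $B_r$.
\end{enumerate}
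\end{lemma}

\begin{proof}
For $\chi \not\equiv 0$, let $E(\chi) = |\chi u|_p^{-2} \int |\nabla \chi|^2\, u^2$. By \eqref{jacobi} and the H\"older inequality,
\begin{equation} \label{Qchi}
Q(\chi u) \le \lambda_1^+\, m(\{\chi \ne 0\})^{1/q} + E(\chi).
\end{equation}
So Lemma \ref{disjoint} and the Minkowski inequality give
\begin{equation} \label{gap}
E(\chi_1) + E(\chi_2) \ge \lambda^\# - \lambda_1^+ \ge (2^{1/q} - 1)\, \ell =: 2 c_0 \quad \text{whenever } \chi_1 \chi_2 = 0.
\end{equation}
The second inequality holds because $(t^q + \ell^q)^{1/q} - t$ is decreasing on $[0,\ell]$.

Suppose that $B_4$ is covered by $n$ unit balls. The function $r \mapsto \max_x m(B_r(x))$ is continuous and tends to $0$ and $1$ as $r \to 0$ and $r \to \infty$. So we can choose $r_0 > 0$ and the origin in such a way that $m(B_{r_0}) = \max_x m(B_{r_0}(x)) = 1/(2n)$. Then $m(B_{4 r_0}) \le 1/2$, so \eqref{gap} and \eqref{cut} give $2 c_0 \le E(\zeta_{r_0}) + E(\eta_{2 r_0}) \le C r_0^{- \alpha}$. Thus $r_0 \le C$. For $r \ge r_0$ we have
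\begin{equation} \label{Ezeta}
E(\zeta_r) \le C r^{- \alpha}\, m(\R^N \setminus B_r)^{2/p},
\end{equation}
so $E(\zeta_{R_0/2}) \le c_0$ for some $R_0 = R_0(N,p) \ge \max \{2 r_0,1\}$. Then $E(\chi) \ge c_0$ by \eqref{gap} for every $\chi$ that vanishes on $B_{R_0}$, which is (i).

For $L > 0$ and $|x| \ge R_0 + 2L$, taking $\chi = \zeta_L(\cdot - x)$ in (i) gives
\[
m(B_L(x)) \le C L^{- \alpha p/2}\, m(B_{2L}(x)) \le C L^{- \alpha p/2} \max_{|x' - x| \le 3L} m(B_L(x')).
\]
Fix $L$ so that the last coefficient is at most $1/2$. Iterating gives $m(B_L(x)) \le C e^{- \delta |x|}$ for all $x$, and (ii) follows.

By (ii), \eqref{Qchi}, and \eqref{Ezeta}, $Q(\zeta_{r/2}\, u) \le \lambda_1^+ + C e^{- \delta r}$ for $r \ge R_0$. If $v \ne 0$ vanishes on $B_r$, then Lemma \ref{disjoint} and \eqref{standing} give $(Q(v)^+)^q \ge \ell^q - C e^{- \delta r}$. This implies (iii) after increasing $R_0$.
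\end{proof}

We keep this choice of the origin, which will be the point $y_0$. Let
\[
\widetilde{J}(v) = J(v) - \lambda_1 \int u^{p-2}\, v^2, \quad v \in H^1(\R^N).
\]

\begin{lemma} \label{local}
For all $y \in \R^N$ and $v \in H^1(\R^N)$,
\[
\widetilde{J}(v) - \ell \int w_y^{p-2}\, v^2 \ge - C e^{- \delta |y|}\, |v|_p^2 - C \int_{B_{|y|/2}} v^2.
\]
\end{lemma}

\begin{proof}
We have $\widetilde{J} \ge 0$ by \eqref{picone}, and $\int w_y^{p-2}\, v^2 \le |v|_p^2$. This settles the case $|y| \le 4 R_0$. Otherwise let $r = |y|/4$. Formula \eqref{IMS} also holds for $\widetilde{J}$, so
\[
\widetilde{J}(v) \ge \widetilde{J}(\eta_r v) - C \int_{B_{2r}} v^2, \qquad \int w_y^{p-2}\, v^2 \le |\eta_r v|_p^2 + C \int_{B_{2r}} v^2.
\]
By Lemma \ref{conc},
\[
\widetilde{J}(\eta_r v) \ge J(\eta_r v) - \lambda_1^+\, m(\R^N \setminus B_r)^{1/q}\, |\eta_r v|_p^2 \ge (\ell - C e^{- \delta r})\, |\eta_r v|_p^2,
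\]
and the conclusion follows.
\end{proof}

We now come to the main estimate. Testing Lemma \ref{local} with $v = u\, w_y/g$ eliminates the potential and yields a differential inequality, in the variable $y$, for a local average of $u^2/g^2$. We then integrate this inequality against an explicit approximate Green function.

\begin{lemma} \label{decay}
$|u|_{L^p(B_1(z))} \le C g(z)$ for all $z \in \R^N$.
\end{lemma}

\begin{proof}
Let $f = u^2/g^2$ and $A(x) = |u/g|_{L^p(B_1(x))}^2$. We have to show that $A \le C$. Fix $\varepsilon \in (0,1/4]$ and set
\[
\omega(x) = \jb{x}^{1/4}\, e^{\varepsilon |x|}, \qquad M = \sup_{x \in \R^N}\, \frac{A(x)}{\omega(x)}.
\]
Since $V - \lambda_1 u^{p-2} \to 1$ at infinity, the usual comparison argument gives $u = O(e^{- a |x|})$ for every $a < 1$, with a constant depending on $V$ and $a$. So $M < \infty$. The constants below do not depend on $\varepsilon$. Since $\int_{B_1(x)} f \le C A(x)$ and $\omega(x) \le C \omega(y)\, e^{|x - y|/2}$, \eqref{avg} gives
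\begin{equation} \label{Mbound}
\int f(x)\, e^{- |x - y|}\, dx + |u\, w_y/g|_p^2 \le C M \omega(y) \quad \forall y \in \R^N.
\end{equation}

\emph{Step 1: the differential inequality.} Let
\[
b(x) = - \frac{\nabla g}{g} = \bigg(1 + \frac{k}{\jb{x}}\bigg) \frac{x}{\jb{x}}, \qquad P = 1 - \frac{\Delta g}{g} = 1 - |b|^2 + \dv b.
\]
A direct calculation gives
\[
P(x) = \frac{k^2 - k + 1}{\jb{x}^2} + \frac{2k + 1}{\jb{x}^3} + \frac{k^2 + 2k}{\jb{x}^4},
\]
so $c \jb{x}^{-2} \le P \le C \jb{x}^{-2}$. Moreover, $|Db| \le C \jb{x}^{-1}$, and both $|b|^2 - 1$ and $\dv b$ are equal to $2k \jb{x}^{-1} + O(\jb{x}^{-2})$. Hence
\begin{equation} \label{comm}
|b(x) - b(y)| \le C\, \frac{\jb{x - y}^2}{\jb{y}}, \qquad \big||b(x)|^2 - 1 - \dv b(y)\big| \le C\, \frac{\jb{x - y}^2}{\jb{y}^2}.
\end{equation}
Let $\rho_y = w_y^2$ and
\begin{gather*}
F(y) = \int f(x)\, \rho_y(x)\, dx, \qquad T(y) = \int f(x)\, \big(b(x) - b(y)\big)\, \rho_y(x)\, dx,\\
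S(y) = \int f(x)\, \big(|b(x)|^2 - 1 - \dv b(y)\big)\, \rho_y(x)\, dx.
\end{gather*}
By \eqref{Mbound} and \eqref{comm},
\begin{equation} \label{FTS}
F + |\nabla F| + |\Delta F| + |\dv T| + \jb{y}\, |T| + \jb{y}^2\, |S| \le C M \omega.
\end{equation}
Differentiating under the integral sign gives
\[
\Delta F(y) = \int f\, \Delta \rho_y, \qquad \dv T(y) = - \int f\, b \cdot \nabla \rho_y - b(y) \cdot \nabla F(y) - F(y)\, \dv b(y).
\]
For fixed $y$, the function $\chi = w_y/g$ is bounded and Lipschitz, and $\nabla \chi = (\nabla w_y + w_y\, b)/g$. Let $v = \chi u$. The equation for $w$ gives $|\nabla w_y|^2 - \ell\, w_y^p = \frac12\, \Delta \rho_y - \rho_y$, so by \eqref{jacobi},
\begin{align*}
\widetilde{J}(v) - \ell \int w_y^{p-2}\, v^2 & = \int f\, \big(|\nabla w_y + w_y\, b|^2 - \ell\, w_y^p\big)\\
& = \int f\, \Big(\tfrac12\, \Delta \rho_y + b \cdot \nabla \rho_y + (|b|^2 - 1)\, \rho_y\Big)\\
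& = \Big(\tfrac12\, \Delta F - b \cdot \nabla F - \dv T + S\Big)(y).
\end{align*}
On $B_{|y|/2}$ we have $\rho_y(x) \le C e^{- |y|/2}\, e^{- |x - y|}$. So by Lemma \ref{local} and \eqref{Mbound}, the left-hand side is at least $- C M e^{- \delta |y|}\, \omega(y)$. Together with the bound for $S$ in \eqref{FTS}, this gives
\begin{equation} \label{diff}
- \Delta F + 2\, b \cdot \nabla F \le - 2 \dv T + C M \jb{y}^{-2}\, \omega \quad \text{in } \R^N.
\end{equation}

\emph{Step 2: integration.} Fix $z$ with $|z| \ge R_0 + 2$ and let
\[
\nu(y) = \frac{g(y)\, g(y - z)}{g(z)}.
\]
With $H = g(\cdot - z)/g(z)$ we have $\nabla \nu + 2\, b\, \nu = g\, \nabla H - H\, \nabla g$, so
\[
- \Delta \nu - 2 \dv (b\, \nu) = \big(P(\cdot - z) - P\big)\, \nu.
\]
Multiply \eqref{diff} by $\nu$ and integrate by parts. This is justified by \eqref{FTS}, since $\nu$ and its derivatives are $O(e^{- 2 |y|})$ for fixed $z$. Estimating $T$ and $P F$ by \eqref{FTS}, we get
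\begin{equation} \label{tested}
\int F(y)\, P(y - z)\, \nu(y)\, dy \le C M \int \big(\jb{y}^{-1}\, |\nabla \nu| + \jb{y}^{-2}\, \nu\big)\, \omega\, dy.
\end{equation}
For $y \in B_1(z)$ we have $P(y - z)\, \nu(y) \ge c$ and $F(y) \ge c \int_{B_2(z)} f$. Moreover, $\int_{B_2(z)} f \ge c\, A(z)$ by Lemma \ref{conc}\,(i) with $\chi = \zeta(\cdot - z)$. So the left-hand side of \eqref{tested} is at least $c\, A(z)$.

To estimate the right-hand side, let
\[
s = \min \{\jb{y},\jb{y - z}\}, \qquad D = |y| + |y - z| - |z| \ge 0.
\]
Since $\jb{z} \le 2 \max \{\jb{y},\jb{y - z}\}$, we have $\nu \le C s^{-k}\, e^{-D}$. Next, $\nabla \nu = - (b(y) + b(y - z))\, \nu$, where $\big|b(x) - x/|x|\big| \le C \jb{x}^{-1}$ and
\[
\bigg|\frac{y}{|y|} + \frac{y - z}{|y - z|}\bigg|^2 = \frac{(|y| + |y - z|)^2 - |z|^2}{|y|\, |y - z|} \le \min \bigg\{4,\, \frac{4 D}{\min \{|y|,|y - z|\}}\bigg\}.
\]
Hence $|\nabla \nu| \le C\, (1 + D)^{1/2}\, s^{-1/2}\, \nu$. Finally, $|y| \le |z| + D$, so $\omega(y) \le \jb{y}^{1/4}\, e^{\varepsilon |z|}\, e^{D/4}$. The integrand on the right of \eqref{tested} is therefore at most
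\[
C e^{\varepsilon |z|}\, s^{- k - 5/4}\, e^{- D/2}.
\]
This function is invariant under $y \mapsto z - y$, so it suffices to integrate it over the half-space $|y| \le |y - z|$. There $s = \jb{y}$ and $D \ge |y|\, (1 - \cos \theta)$, where $\theta$ is the angle between $y$ and $z$. Since
\[
r^{N-1} \int_0^\pi e^{- r\, (1 - \cos \theta)/2}\, \sin^{N-2} \theta\, d\theta \le r^{N-1} \int_0^\infty e^{- c\, r \theta^2}\, \theta^{N-2}\, d\theta = C r^k,
\]
the integral is at most $C e^{\varepsilon |z|} \int_0^\infty (1 + r)^{-5/4}\, dr$. We have proved that
\begin{equation} \label{gain}
A(z) \le C M e^{\varepsilon |z|} \quad \text{for } |z| \ge R_0 + 2.
\end{equation}

\emph{Step 3: absorption.} Let $R \ge R_0 + 2$. Since $|u|_p = 1$, we have $A \le C_R$ on $B_R$, where $C_R$ depends only on $N$ and $R$. So \eqref{gain} gives $M \le C_R + C R^{-1/4} M$. Choosing $R$ with $C R^{-1/4} \le 1/2$ gives $M \le C$. Letting $\varepsilon \to 0$ in \eqref{gain} now shows that $A \le C$.
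\end{proof}

\begin{lemma} \label{shallow}
Suppose that $\lambda_1 \ge -1$. Then $\Phi \le C g$. Moreover, $\Phi \le C g^{p/(p-1)}$ if $\lambda_1 \le 0$, and $\Phi \le C\, |\lambda_1|^{-1}\, g^2$ if $\lambda_1 < 0$.
\end{lemma}

\begin{proof}
Since $\Phi \le \ell - \lambda_1 \le \ell + 1$, it suffices to consider points $y$ with $\Phi(y) > 0$ and $|y| \ge R$, where $R = R(N,p)$ is large. By Lemma \ref{decay}, \eqref{avg}, and \eqref{gg},
\[
\int u^{p-1}\, w_y + \int u\, w_y^{p-1} \le C g(y).
\]
Let $v = s u + t w_y$ with $|s|^p + |t|^p = 1$. The equation for $u$ gives
\[
J(v) = \lambda_1 s^2 + (\ell - \Phi(y))\, t^2 + 2 s t\, \lambda_1 \int u^{p-1}\, w_y \le \lambda_1 s^2 + (\ell - \Phi(y))\, t^2 + C\, |s|\, g(y).
\]
The inequality $|a_1 + a_2|^p \ge |a_1|^p + |a_2|^p - p\, |a_1|^{p-1}\, |a_2| - p\, |a_1|\, |a_2|^{p-1}$ for real numbers gives $|v|_p^2 \ge 1 - C\, |s|\, g(y) > 0$. So $u$ and $w_y$ span a plane, and $J(v) \ge \lambda^\#\, |v|_p^2$ for some $(s,t)$ by \eqref{standing}. For this pair,
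\begin{equation} \label{plane}
\Phi(y)\, t^2 + \big[\lambda^\# - \lambda_1 s^2 - \ell\, t^2\big] \le C\, |s|\, g(y).
\end{equation}
The bracket is at least $2 c_0 - \ell\, t^2$, with $c_0$ as in \eqref{gap}, so $t^2 \ge c_0/\ell$ if $R$ is large. It is also nonnegative by the H\"older inequality, so $\Phi(y) \le C g(y)$. If $\lambda_1 \le 0$, then the bracket equals
\[
|\lambda_1|\, s^2 + \ell\, \big(1 - (1 - |s|^p)^{2/p}\big) \ge |\lambda_1|\, s^2 + \frac{2 \ell}{p}\, |s|^p,
\]
and the other two bounds follow from \eqref{plane} by Young's inequality.
\end{proof}

When $\lambda_1$ is very negative we use the balancing argument of Hersch \cite{Hersch} instead (see also Li and Yau \cite{LY}). For every nonnegative $h \in L^1(\R^N)$, it provides a map $X : \R^N \to S^N \subset \R^{N+1}$, the inverse stereographic projection followed by a conformal diffeomorphism of $S^N$, such that $\int X h = 0$. By conformality, $\int |\nabla X|^N = N^{N/2}\, |S^N|$.

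\begin{lemma} \label{deep}
If $\lambda_1 < -1$, then $\Phi \le C g^2$.
\end{lemma}

\begin{proof}
Here $\lambda_2 = \ell$. By \eqref{jacobi}, \eqref{cut}, and Lemma \ref{conc}\,(ii), $J(\zeta_{R/2}\, u) \le - m(B_{R/2}) + C R^{- \alpha} < 0$ for some $R = R(N,p)$. So Lemma \ref{disjoint} gives
\[
J(\eta_R\, w_y) \ge \ell\, |\eta_R\, w_y|_p^2 \ge \ell - C g(y)^2.
\]
Let $v = \zeta_R\, w_y$. By \eqref{IMS}, $\ell - \Phi(y) = J(w_y) \ge J(v) + \ell - C g(y)^2$, so it remains to show that $J(v) \ge - C g(y)^2$.

If $\varphi \in H^1(\R^N)$ and $\int u^{p-1}\, \varphi = 0$, then $J(s u + t \varphi) = \lambda_1 s^2 + J(\varphi)\, t^2$, so $J(\varphi) \ge 0$ because $\lambda_2 > 0$. Choose $X$ as above for $h = u^{p-1}\, v$. Then
\[
0 \le \sum_{i=1}^{N+1} J(X_i\, v) = J(v) + \int |\nabla X|^2\, v^2 \le J(v) + C g(y)^2 \int_{B_{2R}} |\nabla X|^2,
\]
and the last integral is at most $C$ by the H\"older inequality since $N \ge 2$.
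\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is no nodal solution on $\M$ for $\lambda = \lambda_2$. Then $\lambda_2 = \lambda^\#$ by Lemmas \ref{disjoint} and \ref{compact}. If $\lambda_1 = \ell$, then $\Phi(y) = \ell - J(w_y) \le 0$ for all $y$, and \eqref{alt} holds. Otherwise \eqref{standing} holds. Since $g \le C w$ and $w$ is bounded, all three bounds then follow from Lemmas \ref{shallow} and \ref{deep}, with $y_0$ the origin chosen in Lemma \ref{conc}.
\end{proof}

\section{Proof of Theorem \ref{non}} \label{S3}

We again take $V^\infty = 1$ and keep the notation $q$, $\ell$, $w_y$, and $g$. Suppose that the theorem fails along a sequence $\mu = \mu_n \searrow 0$. We omit the index $n$ and pass to subsequences freely. Constants may now depend on $W$ and on the sequence, but not on $n$. We will show that the solutions consist of two bumps, and that the balance of forces places both too far from the well for the level to be as low as $\lambda_2$.

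For $V = 1 - \mu\, W$ we have $(1 - \mu\, |W|_\infty)\, \ell \le \lambda_1 \le \ell - \mu\, \sup \Phi$, and $2 \lambda_1^q \le \lambda_2^q \le \lambda_1^q + \ell^q$ by Lemma \ref{disjoint}. Multiplying a solution on $\M$ at the level $\lambda_2$ by $(\lambda_2/\ell)^{1/(p-2)}$, we obtain a function $u$ with $I(u) = (\lambda_2/\ell)^q$ that satisfies
\begin{gather}
- \Delta u + u = \ell\, |u|^{p-2}\, u + \mu\, W u, \label{equ}\\
2 - C \mu \le I(u) \le 2 - c\, \mu. \label{level}
\end{gather}
Fix $a \in (2/p,1)$, and note that $a\, (p - 1) > 1$.

\begin{lemma} \label{bumps}
There are signs $\sigma_1, \sigma_2$ and points $y_1, y_2$ depending on $n$, with $|y_1| \le |y_2|$ and $|y_2 - y_1| \to \infty$, such that $u - \sigma_1 w_{y_1} - \sigma_2 w_{y_2} \to 0$ in $H^1(\R^N)$ and uniformly, and
\begin{equation} \label{tails}
|u(x)| \le C\, \big(e^{- a\, |x - y_1|} + e^{- a\, |x - y_2|}\big) \quad \forall x \in \R^N.
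\end{equation}
\end{lemma}

\begin{proof}
By \eqref{equ} and \eqref{level}, $u$ is bounded in $H^1(\R^N)$, and \eqref{profile} applies with $V \equiv 1$ and $\lambda = \ell$. Since $I(u) \to 2$, no profile is nodal by \eqref{mass}. So each nontrivial profile is a translate of $\pm w$, and there are exactly two of them. By elliptic regularity $u$ and $\nabla u$ are uniformly bounded, so the remainder also tends to zero uniformly. Hence, for some fixed $R$ and all large $n$, $\ell\, |u|^{p-2} + \mu\, |W| \le 1 - a^2$ outside $B_R(y_1) \cup B_R(y_2)$. There $|u|$ is a subsolution for $- \Delta + a^2$ and the right-hand side of \eqref{tails} is a supersolution, so \eqref{tails} follows from the maximum principle.
\end{proof}

Let $d = y_2 - y_1$ and $\xi = d/|d|$. We may assume that $\xi \to \xi_0$. The bisecting hyperplane of $y_1$ and $y_2$ divides $\R^N$ into half-spaces $H_1 \ni y_1$ and $H_2 \ni y_2$. Let $f_i = \ell\, |u|^{p-2}\, u$ on $H_i$ and $f_i = 0$ elsewhere. By \eqref{tails},
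\begin{equation} \label{fi}
|f_i(x)| \le C e^{- a\, (p - 1)\, |x - y_i|}.
\end{equation}
Let $G$ be the decaying fundamental solution of $- \Delta + 1$. Recall that $G$ and $\nabla G$ are integrable, that $G + |\nabla G| \le C g$ outside $B_1$, and that $\nabla G(x) = - (c_N + o(1))\, g(x)\, x/|x|$ as $|x| \to \infty$, where $c_N > 0$. Set $u_i = G * f_i \in H^2(\R^N)$. By \eqref{equ},
\begin{equation} \label{split}
u = u_1 + u_2 + \mu\, G * (W u).
\end{equation}
By \eqref{fi} and \eqref{gg},
\begin{equation} \label{ui}
|u_i| + |\nabla u_i| \le C g(\cdot - y_i), \qquad \int |f_1\, u_2| + \int |f_2\, u_1| \le C g(d).
\end{equation}
Using in addition \eqref{fast}, \eqref{avg}, and \eqref{tails}, we get
\begin{equation} \label{well}
\int |W u|\, \big(|u_i| + |\nabla u_i|\big) \le C \sum_{j=1}^2 \int g(x)\, g(x - y_i)\, e^{- a\, |x - y_j|}\, dx \le C g(y_i).
\end{equation}

The interaction term in the next lemma is evaluated as in Bahri and Li \cite{BaLi}.

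\begin{lemma} \label{force}
$g(d) \le C \mu\, g(y_2)$.
\end{lemma}

\begin{proof}
Differentiate \eqref{split} in the direction $\xi$, multiply by $f_2$, and integrate. Since $\int f_2\, \partial_\xi u_2 = \int (- \Delta u_2 + u_2)\, \partial_\xi u_2 = 0$, this gives
\begin{equation} \label{balance}
\int f_2\, \partial_\xi u_1 = \int f_2\, \partial_\xi u + \mu \int W u\, \partial_\xi u_2.
\end{equation}
The last term is $O(\mu\, g(y_2))$ by \eqref{well}. On $\partial H_2$ we have $|x - y_1| = |x - y_2| \ge |d|/2$, so \eqref{tails} and $a p > 2$ give
\[
\int f_2\, \partial_\xi u = \frac{\ell}{p} \int_{H_2} \partial_\xi |u|^p = - \frac{\ell}{p} \int_{\partial H_2} |u|^p = o(g(d)).
\]
The left-hand side of \eqref{balance} equals
\[
\iint f_2(y_2 + x)\, f_1(y_1 + x')\, \partial_\xi G(d + x - x')\, dx\, dx'.
\]
Where $|d + x - x'| < 1$ we have $|x| + |x'| \ge |d| - 1$, so this region contributes $o(g(d))$ by \eqref{fi}. Elsewhere $|\partial_\xi G(d + x - x')| \le C g(d)/(g(x)\, g(x'))$ by \eqref{gg}, and $e^{- a\, (p - 1)\, |x|}/g(x)$ is integrable. For fixed $x$ and $x'$,
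\[
f_i(y_i + x) \to \sigma_i\, \ell\, w(x)^{p-1}, \qquad \frac{\partial_\xi G(d + x - x')}{g(d)} \to - c_N\, e^{- \xi_0 \cdot (x - x')}.
\]
By dominated convergence and the evenness of $w$,
\[
\frac{1}{g(d)} \int f_2\, \partial_\xi u_1 \to - \sigma_1 \sigma_2\, c_N\, \ell^2\, \bigg(\int w(x)^{p-1}\, e^{\xi_0 \cdot x}\, dx\bigg)^2 \ne 0,
\]
and the conclusion follows from \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
By \eqref{gg} and Lemma \ref{force}, $g(y_1)\, g(y_2) \le C g(d) \le C \mu\, g(y_2)$. Since $|y_1| \le |y_2|$, it follows that
\begin{equation} \label{far}
g(y_2) \le g(y_1) \le C \mu, \qquad g(d) \le C \mu^2.
\end{equation}
Let $A_i = \int_{H_i} |u|^p$, so that $A_i \to 1$ by Lemma \ref{bumps}. Multiplying \eqref{split} by $f_i$, integrating, and using \eqref{ui}, \eqref{well}, and \eqref{far} gives
\[
\ell\, A_i = \int f_i\, u_1 + \int f_i\, u_2 + \mu \int W u\, u_i \le \int f_i\, u_i + C \mu^2.
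\]
On the other hand,
\[
\ell\, |u_i|_p^2 \le J^\infty(u_i) = \int f_i\, u_i \le \ell\, A_i^{(p-1)/p}\, |u_i|_p,
\]
so $\int f_i\, u_i \le \ell\, A_i^{2(p-1)/p} = \ell\, A_i^{1 + 1/q}$. Hence $A_i^{1/q} \ge 1 - C \mu^2$ for $i = 1, 2$, and
\[
I(u) = A_1 + A_2 \ge 2 - C \mu^2.
\]
This contradicts \eqref{level} for small $\mu$.
\end{proof}

\end{document}
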